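\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Exact Burkholder--Rosenthal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p>2$, $A>0$ and $B>0$, the least upper bound on $\E|\sum X_i|^p$ is found over all martingale difference sequences in a Hilbert space such that $\sum\E|X_i|^p\le A$ and $\|\sum\E_{i-1}|X_i|^2\|_{p/2}\le B$. This determines the best constants in the Burkholder--Rosenthal inequality for all $p>2$. The bound is the same in all dimensions. For $2<p\le3$ it equals $B^{p/2}z^p$, where $z$ is the positive root of the equation $H_p(z)=A/B^{p/2}$ and $H_p$ is the Hermite function. For $p>3$ the role of $H_p$ is played by the envelope of the solutions of a scalar initial value problem with delay; for $p=4$ the bound is $\big(\sqrt A+3B+(6B^2+4B\sqrt A)^{1/2}\big)^2$. As $p\to\infty$, the best constants are asymptotic to $p/\ln p$.
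\end{abstract}

\maketitle

\section{Introduction, summary, and discussion}

Fix a real number $p>2$ and a nonzero separable real Hilbert space $(\mathfrak X,|\cdot|)$. Write $\XX$ for the collection of finite martingale difference sequences $\X=(X_1,\dots,X_n)$ in $\mathfrak X$ with $\E|X_i|^p<\infty$. The length $n$, the probability space and the filtration $(\mathscr F_i)_{i=0}^n$ are arbitrary, and $\E_i:=\E(\cdot|\mathscr F_i)$. For $\X\in\XX$, put
\[
S_\X:=\sum_1^nX_i,\qquad V_\X:=\sum_1^n\E_{i-1}|X_i|^2,\qquad
A_\X:=\sum_1^n\E|X_i|^p,\qquad B_\X:=\|V_\X\|_{p/2}.
\]
For positive real $A$ and $B$, the quantity of interest is
\begin{equation}\label{eq:M}
\M_{p;A,B}:=\sup\{\E|S_\X|^p\colon \X\in\XX,\ A_\X\le A,\ B_\X\le B\}.
\end{equation}
It is finite by Burkholder's extension \cite{burk73} of Rosenthal's inequality \cite{ros}. Two common forms of that extension are
\begin{equation}\label{eq:BR}
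\|S_\X\|_p\le K_p\big(B_\X^{1/2}+A_\X^{1/p}\big)
\qquad\text{and}\qquad
\|S_\X\|_p\le C_p\max\big(B_\X^{1/2},A_\X^{1/p}\big),
\end{equation}
where $K_p$ and $C_p$ will denote the smallest possible constants.

For independent real-valued summands, exact bounds have a long history. The symmetric case was treated in \cite{utev,fhjsz,is}; see also \cite{cet}. Without symmetry, Pinelis \cite{pin15} proved that the counterpart of \eqref{eq:M} equals
\begin{equation}\label{eq:ind}
A+B^{p/2}\,\E|Z|^p\quad\text{if }2<p\le3,\qquad\quad
c^p\,\E|\Pi_\lambda-\lambda|^p\quad\text{if }p\ge5.
\end{equation}
Here $Z$ is standard normal, $\Pi_\lambda$ is Poisson with mean $\lambda$, $c^2\lambda=B$ and $c^p\lambda=A$.

For martingales, the known results concern orders of magnitude. Hitczenko \cite{hit} showed that $K_p$ is of order $p/\ln p$, as it is in the independent case \cite{jsz}. Another proof was given by Os\c{e}kowski \cite{os}, and a noncommutative version by Jiao, Os\c{e}kowski, Wu and Zuo \cite{jowz}. Pinelis \cite{pin94} determined $\M_{p;A,B}^{1/p}$ up to a universal factor, for all $p$, $A$ and $B$; see \cite{pin2s} for explicit constants when the conditional variances are bounded by nonrandom numbers. Exact constants are known in related inequalities with no term $A_\X$: for stopped Brownian motion (Davis \cite{davis}) and for bounds on $B_\X$ in terms of $\|S_\X\|_p$ (Wang \cite{wang}). To my knowledge, none of $\M_{p;A,B}$, $K_p$, $C_p$ has been found for any $p>2$.

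In this paper they are found for all $p>2$. The answer is expressed through a family $(u_a)_{0<a<1}$ of functions on $[0,\infty)$, whose description depends on whether $p\le3$.

Let $H_p$ be the Hermite function, that is, the solution of
\begin{equation}\label{eq:herm}
H_p''(x)=xH_p'(x)-pH_p(x)
\end{equation}
such that $H_p(x)\sim x^p$ as $x\to\infty$. Thus $e^{-x^2/4}H_p(x)$ is the parabolic cylinder function, $H_3(x)=x^3-3x$ and $H_4(x)=x^4-6x^2+3$. Denote the largest zero of $H_p$ by $z_p$. Set
\[
u_a:=aH_p\quad\text{and}\quad\xi_a:=0\qquad\text{if }2<p\le3.
\]
For $p>3$, consider the initial value problem
\begin{equation}\label{eq:ivp}
g'(s)=\min_{\ee\le\theta\le1/\ee}
\frac{\theta^p+(1+p\theta)g(s)-(1+\theta)^p\,g\big(s/(1+\theta)^2\big)}{\theta^2+2s\theta},
\qquad g(0)=a.
\end{equation}
Its right-hand side depends only on the values of $g$ on $[0,s]$, and in a Lipschitz manner, so that it can be solved by Picard iteration. The cutoff $\ee$ is only a technical device.

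\begin{proposition}\label{prop:ivp}
Let $p>3$ and $a\in(0,1)$. For each $\ee\in(0,1)$, problem \eqref{eq:ivp} has exactly one solution $g\in C^1[0,\infty)$. If $\ee$ is small enough \textup(namely, if \eqref{eq:eps} holds\textup), then the function $x\mapsto x^pg(x^{-2})$ has a largest critical point $\xi_a\in[1,\infty)$, and
\[
u_a(x):=(x\vee\xi_a)^p\,g\big((x\vee\xi_a)^{-2}\big),\qquad x\ge0,
\]
does not depend on $\ee$. Neither does $\xi_a$.
\end{proposition}

With $u_a$ thus defined for all $p>2$, introduce the envelope
\begin{equation}\label{eq:Phi}
\Phi_p(z):=0\vee\sup_{0<a<1}u_a(z),\qquad z\ge0.
\end{equation}

\begin{proposition}\label{prop:Phi}
$\Phi_p(z)$ is a convex nondecreasing function of $z^p$. Also, $0\le\Phi_p(z)\le z^p$, and $\Phi_p(z)\sim z^p$ as $z\to\infty$. Hence, for each $r>0$, the equation $\Phi_p(z)=r$ has a unique root, to be denoted by $\zeta_p(r)$.
\end{proposition}

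The main result is the following.

\begin{theorem}\label{th}
For all $p>2$, $A>0$ and $B>0$,
\begin{equation}\label{eq:main}
\M_{p;A,B}=B^{p/2}\,\zeta_p\big(A/B^{p/2}\big)^p.
\end{equation}
The supremum in \eqref{eq:M} does not change if it is restricted to real-valued sequences on finite probability spaces.
\end{theorem}

Theorem~\ref{th} and the two propositions are proved in Section~\ref{sec:proof}, and the remaining statements in Section~\ref{sec:other}. For some $p$ the bound has a closed form.

\begin{corollary}\label{cor:expl}
If $2<p\le3$, then $\zeta_p(r)$ is the only positive root of the equation $H_p(z)=r$. In particular, the exact bound for $p=3$ is expressed by the inequality
\begin{equation}\label{eq:p3}
\|S_\X\|_3^3\le A_\X+3B_\X\|S_\X\|_3.
\end{equation}
For $p=4$,
\begin{equation}\label{eq:p4}
\M_{4;A,B}=\Big(\sqrt A+3B+\sqrt{6B^2+4B\sqrt A}\,\Big)^2.
\end{equation}
\end{corollary}

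Inequality \eqref{eq:p3} itself is easy to obtain directly, and the point there is its exactness. Formula \eqref{eq:p4} may be compared with the value $A+3B^2$ for independent real-valued summands.

Theorem~\ref{th} gives the best constants in any bound on $\|S_\X\|_p$ in terms of $A_\X$ and $B_\X$. For instance, the inequality $\E|S_\X|^p\le\alpha B_\X^{p/2}+\beta A_\X$ holds for all $\X$ if and only if $\zeta_p(r)^p\le\alpha+\beta r$ for all $r>0$. For the two forms in \eqref{eq:BR}, one obtains the following.

\begin{corollary}\label{cor:const}
For all $p>2$,
\[
C_p=\zeta_p(1)\qquad\text{and}\qquad K_p=\sup_{r>0}\frac{\zeta_p(r)}{1+r^{1/p}}.
\]
In particular, $C_3=2\cos(\pi/9)$ and $C_4=(4+\sqrt{10})^{1/2}$. If $2<p\le3$ or $p=4$, then $K_p=z_p$ and, moreover,
\begin{equation}\label{eq:davis}
\|S_\X\|_p\le z_pB_\X^{1/2}+A_\X^{1/p}.
\end{equation}
Neither of the coefficients $z_p$ and $1$ in \eqref{eq:davis} can be lowered, however large the other one is made.
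\end{corollary}

The number $z_p$ is Davis's best constant \cite{davis} in the inequality $\|\mathsf W_\tau\|_p\le z_p\|\tau^{1/2}\|_p$ for a Brownian motion $\mathsf W$ and a stopping time $\tau$. So, for these $p$, Davis's inequality holds for arbitrary martingales after the addition of the single term $A_\X^{1/p}$. For large $p$, Hitczenko's theorem can be sharpened as follows.

\begin{theorem}\label{th:asymp}
As $p\to\infty$, one has $K_p\sim C_p\sim p/\ln p$.
\end{theorem}

By \eqref{eq:ind}, the counterpart of $C_p$ for independent real-valued summands and $p\ge5$ is $\|\Pi_1-1\|_p$, which is asymptotic to $p/(e\ln p)$; cf.\ \cite{is}. Thus the passage to martingales costs asymptotically a factor of $e$.

Following \cite{pin94}, call a nonzero separable Banach space $(2,D)$-smooth if
\begin{equation}\label{eq:2s}
|x+y|^2+|x-y|^2\le2|x|^2+2D^2|y|^2
\end{equation}
for all its elements $x$ and $y$; necessarily $D\ge1$. Hilbert spaces have $D=1$, and the spaces $L^q$ with $2\le q<\infty$ have $D=\sqrt{q-1}$.

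\begin{theorem}\label{th:2s}
If $\X$ is a finite martingale difference sequence in a $(2,D)$-smooth space with $A_\X\le A$ and $B_\X\le B$, then $\|S_\X\|_p\le DB^{1/2}\zeta_p(A/B^{p/2})$.
\end{theorem}

\begin{remark}
The general scheme of the proof is Burkholder's method of special functions \cite{burk91}, which was applied to \eqref{eq:BR} in \cite{os}. The use of $H_p$ goes back to \cite{davis}.

Informally, \eqref{eq:ivp} describes a martingale which, at position $x>0$ with accumulated variance $t$, jumps upward by $\theta x$ at rate $(\theta x)^{-2}$ and otherwise drifts downward. Here $\theta$ is a minimizer in \eqref{eq:ivp} at $s=t/x^2$, and the process is stopped on a parabola $x=z\sqrt t$. For $p=4$ the minimizer is constant, which gives an Az\'ema martingale \cite{emery}. This picture is not used in the proofs.

What has to be shown is that nothing is gained by inward jumps, by extra dimensions, or by discrete time. For $p>3$, all three facts follow from one property, which the nonlinear equation \eqref{eq:ivp} turns out to propagate: $u_a''(x)/x^{p-2}$ is nondecreasing. The threshold $p=3$ comes from the inequality $(1+\theta)^{p-2}>1+(p-2)\theta$. For $p<3$ the property fails for $H_p$, and a different argument is needed. Exactness is proved for all $p$ at once by sliding the functions $u_a$ under the value function, in the spirit of \cite{bn}.
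\end{remark}

No closed form of $\zeta_p$ is claimed for $p>3$, $p\ne4$. The versions of \eqref{eq:BR} involving the maximal partial sum or $\max_i|X_i|$ are not considered here.

\section{Proof of Theorem~\ref{th}}\label{sec:proof}

For a $C^1$ function $u$ on a half-line $[x_0,\infty)$ or $(x_0,\infty)$, let
\begin{align*}
(Ru)(x,h)&:=u(x+h)-u(x)-hu'(x),&
(Gu)(x,h)&:=\frac{(Ru)(x,h)-h^p}{h^2},\\
(Tu)(x)&:=\sup_{h>0}(Gu)(x,h),&
(\Lambda u)(x)&:=\frac{xu'(x)-pu(x)}2.
\end{align*}
Where a two-sided derivative does not exist, a prime means the right derivative. If $u'$ is locally absolutely continuous, then
\begin{equation}\label{eq:G}
(Gu)(x,h)=\int_0^1(1-r)\,u''(x+rh)\,\dd r-h^{p-2}.
\end{equation}
If $u\in C^1[0,\infty)$ and $u(x)/x^p\to a\in\mathbb R$ as $x\to\infty$, the corresponding capital letter denotes the homogeneous extension
\[
U(x,t):=t^{p/2}u(x/\sqrt t)\quad(t>0),\qquad U(x,0):=ax^p.
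\]
It is continuous on $[0,\infty)^2$ and $O(x^p+t^{p/2})$. Also, $U_t(x,t)=-t^{p/2-1}(\Lambda u)(x/\sqrt t)$ for $t>0$.

The upper bound will be proved in a $(2,D)$-smooth space, so as to cover Theorem~\ref{th:2s} as well. In Sections~\ref{sub:out}--\ref{sub:herm}, $X$ denotes a zero-mean random vector in such a space with $\E|X|^p<\infty$.

\subsection{Domination by outward increments}\label{sub:out}

\begin{lemma}\label{lem:out}
Let $v\in C^1[0,\infty)$ be such that $v'$ is nonnegative and convex, $v'(0)=0$, and $v(\rho)=O(\rho^p)$ as $\rho\to\infty$. Then, for any vector $x$,
\[
\E v(|x+X|)\le v(|x|)+\E(Rv)(|x|,D|X|).
\]
\end{lemma}

\begin{proof}
Let $\rho:=|x|$ and let $\ell$ be a linear functional of norm $1$ with $\ell(x)=\rho$. Take any vector $y$ and put $h:=D|y|$ and $l:=\ell(y)\in[-h,h]$. By \eqref{eq:2s}, the function $\tau\mapsto|x+\tau y|^2-\tau^2h^2$ is concave; cf.\ \cite{pin94}. It is no less than $(\rho+\tau l)^2-\tau^2h^2$, with equality at $\tau=0$. So its derivative at $0$ is $2\rho l$, and $|x+y|^2\le\rho^2+2\rho l+h^2$. Since $v$ is nondecreasing,
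\[
v(|x+y|)-v(\rho)-v'(\rho)l\le v\big(\sqrt{\rho^2+2\rho l+h^2}\,\big)-v(\rho)-v'(\rho)l.
\]
The function $v(\sqrt{\cdot}\,)$ is convex, because $v'(\tau)/\tau$ is nondecreasing. Hence the right-hand side is convex in $l\in[-h,h]$. At $l=\pm h$ it equals $\int_0^h(h-r)v''(|\rho\pm r|)\,\dd r$, which is at most $(Rv)(\rho,h)$ because $v''$ is nondecreasing. Now substitute $y=X$ and use $\E\ell(X)=0$.
\end{proof}

\subsection{Admissible functions}

Call $u\in C^1[0,\infty)$ \emph{admissible} if $u(x)/x^p$ has a finite limit at $\infty$, $u'(x)/x^{p-1}$ is nondecreasing on $(0,\infty)$, $\Lambda u\ge0$, and
\begin{equation}\label{eq:step}
\E U(|x+X|,t+\sigma^2)\le U(|x|,t)+\E(D|X|)^p,\qquad\text{where }\sigma^2:=\E(D|X|)^2,
\end{equation}
for all vectors $x$, all $t\ge0$ and all $X$ as above. The case $\sigma=0$ of \eqref{eq:step} is trivial and will be ignored.

\begin{lemma}\label{lem:adm}
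If $u$ is admissible and $D^2B_\X\le1$, then $u(\|S_\X\|_p)\le D^pA_\X$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:step} to the conditional distribution of $X_i$ given $\mathscr F_{i-1}$ and sum over $i$. Since $U(0,0)=0$, this gives $\E U(|S_\X|,D^2V_\X)\le D^pA_\X$.

Let $z:=\|S_\X\|_p$. As $u(0)=-\frac2p(\Lambda u)(0)\le0$, we may assume that $z>0$. Put $\gamma:=u'(z)/(pz^{p-1})$ and $\alpha:=\gamma z^p-u(z)=\frac2p(\Lambda u)(z)\ge0$. Since $u(x)$ is a convex function of $x^p$, we have $u(x)\ge\gamma x^p-\alpha$ and hence $U(x,t)\ge\gamma x^p-\alpha t^{p/2}$. Therefore $D^pA_\X\ge\gamma z^p-\alpha=u(z)$.
\end{proof}

Let $\K$ be the class of all $u\in C^1[0,\infty)$ such that $u'(x)=\int_0^xy^{p-2}\ph(y)\,\dd y$ for some bounded, nonnegative, nondecreasing, right-continuous function $\ph$.

\begin{lemma}\label{lem:K}
If $u\in\K$ and $Tu\le\Lambda u$ on $[0,\infty)$, then $u$ is admissible.
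\end{lemma}

\begin{proof}
The ratio $u'(x)/x^{p-1}=\int_0^1r^{p-2}\ph(rx)\,\dd r$ is nondecreasing and bounded, so $u(x)/x^p$ has a finite limit. Also, $\Lambda u\ge Tu\ge0$ by \eqref{eq:G} with $h\downarrow0$.

Let $\rho:=|x|$ and $t':=t+\sigma^2$. For $\tau>0$ put
\[
Q(\tau):=\big(TU(\cdot,\tau)\big)(\rho)=\tau^{p/2-1}(Tu)(\rho/\sqrt\tau)\le-U_t(\rho,\tau).
\]
Since $U_{xx}(y,\tau)=y^{p-2}\ph(y/\sqrt\tau)$ is nonincreasing in $\tau$, so is $Q$, by \eqref{eq:G}. Hence
\[
\sigma^2Q(t')\le\int_t^{t'}Q(\tau)\,\dd\tau\le U(\rho,t)-U(\rho,t').
\]
On the other hand, Lemma~\ref{lem:out} applies to $v=U(\cdot,t')$, and $(Rv)(\rho,h)\le h^p+h^2Q(t')$. So
\[
\E U(|x+X|,t')\le U(\rho,t')+\E(D|X|)^p+\sigma^2Q(t'),
\]
and \eqref{eq:step} follows.
\end{proof}

\subsection{The Hermite function}\label{sub:herm}

In this subsection $2<p\le3$, and $U$ is the homogeneous extension of $H_p$. For $p=3$, $U(x,t)=x^3-3xt$. For $p<3$,
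\[
U(x,t)=\frac1{\Gamma(-p)}\int_0^\infty\Big(e^{-xy-ty^2/2}-1+xy-\frac{(x^2-t)y^2}2\Big)\frac{\dd y}{y^{p+1}}.
\]
Indeed, the right-hand side is continuous, has the required homogeneity, equals $x^p$ at $t=0$, and satisfies $U_t=-U_{xx}/2$; by homogeneity, the last equation is equivalent to \eqref{eq:herm}. Thus, with $k_p:=-1/\Gamma(-p)>0$,
\begin{equation}\label{eq:Uxx}
U_{xx}(x,t)=k_p\int_0^\infty\big(1-e^{-xy-ty^2/2}\big)y^{1-p}\,\dd y\qquad(2<p<3).
\end{equation}
For all $p\in(2,3]$ it follows that $U_{xx}$ and $U_t=-U_{xx}/2$ are continuous on $[0,\infty)^2$ and that, for $x>0$,
\begin{equation}\label{eq:U3}
U_{xx}(x,t)\ge p(p-1)x^{p-2},\qquad 0<U_{xxx}(x,t)\le p(p-1)(p-2)x^{p-3}.
\end{equation}
By \eqref{eq:herm}, $\Lambda H_p=H_p''/2\ge0$ and $H_p'''=xH_p''-(p-1)H_p'$. Therefore
\begin{equation}\label{eq:H0}
H_p(0)\le0,\qquad H_p'(0)<0,\qquad\big(H_p'(x)/x^{p-1}\big)'=H_p'''(x)/x^p>0.
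\end{equation}

\begin{lemma}\label{lem:herm}
If $2<p\le3$, then $aH_p$ is admissible for each $a\in(0,1]$.
\end{lemma}

\begin{proof}
It remains only to check \eqref{eq:step}, and it is enough to do so for $a=1$. By homogeneity, assume that $\sigma=1$. Let $\rho:=|x|$ and $v(y):=U(y,t+1)-yU_x(0,t+1)$. This function satisfies the conditions of Lemma~\ref{lem:out}. Since $U_x(0,t+1)<0$ and $\E|x+X|\ge\rho$, we obtain
\[
\E U(|x+X|,t+1)\le U(\rho,t+1)+\E(Rv)(\rho,D|X|).
\]
The function $\chi(h):=h^p-(Rv)(\rho,h)$ has $\chi'(0)=0$ and, by \eqref{eq:U3}, $\chi'''\ge0$. Hence $\chi(\sqrt{\cdot}\,)$ is convex, and $\E\chi(D|X|)\ge\chi(1)$. So it suffices to show that $\Delta(\rho,t)\le1$, where
\begin{align*}
\Delta(\rho,t)&:=(Rv)(\rho,1)+U(\rho,t+1)-U(\rho,t)\\
&\phantom{:}=\int_0^1(1-r)U_{xx}(\rho+r,t+1)\,\dd r-\frac12\int_0^1U_{xx}(\rho,t+r)\,\dd r.
\end{align*}
For $p=3$ one has $\Delta\equiv1$. Let $p<3$ and put
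\[
\omega(y):=\int_0^1(1-r)e^{-ry}\,\dd r=\frac{e^{-y}-1+y}{y^2}\le\frac12.
\]
By \eqref{eq:Uxx},
\[
\Delta(\rho,t)=k_p\int_0^\infty e^{-\rho y-ty^2/2}
\Big[\frac12\int_0^1e^{-ry^2/2}\,\dd r-e^{-y^2/2}\omega(y)\Big]y^{1-p}\,\dd y.
\]
The expression in brackets is nonnegative, so $\Delta(\rho,t)\le\Delta(0,0)$.

Next, $\int_0^1(1-r)U_{xx}(r,0)\,\dd r=1$ and $U_{xx}(0,r)=r^{p/2-1}U_{xx}(0,1)$. Using \eqref{eq:Uxx} again, we get
\[
\Delta(0,0)-1=k_p\int_0^\infty\big(1-e^{-y^2/2}\big)\Big(\omega(y)-\frac1p\Big)y^{1-p}\,\dd y.
\]
One has $2\omega(y)\le3/(3+y)$. Indeed, this is equivalent to $F(y):=6-4y+y^2-2(3+y)e^{-y}\ge0$, and $F(0)=F'(0)=0$, while $F''(y)=2-2(1+y)e^{-y}\ge0$. Thus $2(\omega(y)-\frac1p)\le\frac3{3+y}-\frac23$. The last expression changes sign once, from $+$ to $-$, at $y=3/2$, and $y^{3-p}$ is increasing. Therefore
\[
\Delta(0,0)-1\le\frac{k_p}2\Big(\frac32\Big)^{3-p}\int_0^\infty\frac{1-e^{-y^2/2}}{y^2}\Big(\frac3{3+y}-\frac23\Big)\dd y.
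\]
This integral is negative. To see this, note first that $\frac23\int_0^\infty(1-e^{-y^2/2})y^{-2}\,\dd y=\frac23\sqrt{\pi/2}>0.835$. On the other hand, the inequality $1-e^{-w}\le\min(1,2w/(2+w))$ for $w\ge0$ gives
\begin{align*}
\int_0^\infty\frac{1-e^{-y^2/2}}{y^2}\,\frac{3\,\dd y}{3+y}
&\le\int_0^2\frac{6\,\dd y}{(4+y^2)(3+y)}+\int_2^\infty\frac{3\,\dd y}{y^2(3+y)}\\
&=\frac6{13}\Big(\ln\frac53-\frac{\ln2}2+\frac{3\pi}8\Big)+\frac12-\frac13\ln\frac52<0.815.\qedhere
\end{align*}
\end{proof}

\subsection{The initial value problem}

In this subsection $p>3$ and $a\in(0,1)$. Put
\[
\theta_a:=\frac{a^{1/p}}{1-a^{1/p}},\qquad
L_a:=\sqrt{p(p-1)(1+\theta_a)^{p-2}},\qquad
c_a:=aL_a^{-2}e^{-L_a^2/2}.
\]
The condition on $\ee$ in Proposition~\ref{prop:ivp} is
\begin{equation}\label{eq:eps}
0<\ee<\min\big(1/\theta_a,\ (c_a/12)^{1/(p-3)}\big).
\end{equation}

\begin{lemma}\label{lem:max}
Let $x>0$. Suppose that, on $[x,\infty)$, $u'$ is locally absolutely continuous and $u''(y)=y^{p-2}\ph(y)$, where $\ph$ is nondecreasing and right-continuous, and $0<\ph\le p(p-1)a$. Then the supremum $(Tu)(x)$ is attained, every maximizer $h$ satisfies
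\[
(\ph(x)/6)^{1/(p-3)}\le h/x\le\theta_a,
\]
and $u''(x)\le2(Tu)(x)\le aL_a^2x^{p-2}$.
\end{lemma}

\begin{proof}
For $y_2>y_1\ge x$ one has $u''(y_2)-u''(y_1)\ge(p-2)\ph(x)x^{p-3}(y_2-y_1)$. So, by \eqref{eq:G}, for $h_2>h_1>0$,
\[
(Gu)(x,h_2)-(Gu)(x,h_1)>(p-2)(h_2-h_1)\big(\ph(x)x^{p-3}/6-h_2^{p-3}\big).
\]
Thus $(Gu)(x,h)$ increases strictly from $u''(x)/2>0$ as long as $h/x\le(\ph(x)/6)^{1/(p-3)}$. If $h>\theta_ax$, then $(Ru)(x,h)\le a(x+h)^p<h^p$ and so $(Gu)(x,h)<0$. Finally, for $h\le\theta_ax$, \eqref{eq:G} gives $2(Gu)(x,h)\le p(p-1)a(1+\theta_a)^{p-2}x^{p-2}$.
\end{proof}

\begin{proposition}\label{prop:cone}
Proposition~\ref{prop:ivp} is true. Moreover, $u_a\in\K$, $u_a(\xi_a)<0$, and $Tu_a\le\Lambda u_a$ on $[0,\infty)$. The function $(a,t)\mapsto U_a(1,t)$ is continuous on $(0,1)\times[0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence and regularity.} Let $I:=[\ee,1/\ee]$ and let $N(s,\theta)$ denote the fraction in \eqref{eq:ivp}. If $g$ is replaced by $\tilde g$, then $N(s,\theta)$ changes by at most $\mathrm{const}\cdot\sup_{[0,s]}|g-\tilde g|$, with a constant depending only on $p$ and $\ee$. By Picard iteration and Gronwall's inequality, there is a unique $C^1$ solution on each interval $[0,s_0]$, and it depends continuously on $a$ in $C^1[0,s_0]$.

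From now on assume \eqref{eq:eps}. Put $u(x):=x^pg(x^{-2})$ and $\lambda:=\Lambda u$ on $(0,\infty)$. With $s=x^{-2}$, direct computation gives $\lambda(x)=-x^{p-2}g'(s)$ and
\begin{equation}\label{eq:equiv}
x^{2-p}\big((Gu)(x,\theta x)-\lambda(x)\big)=(1+2s/\theta)\big(g'(s)-N(s,\theta)\big).
\end{equation}
So, for $s>0$, the differential equation in \eqref{eq:ivp} is equivalent to
\begin{equation}\label{eq:trunc}
\lambda(x)=\max_{\theta\in I}(Gu)(x,\theta x).
\end{equation}

Since $g\in C^1$, the functions $N(\cdot,\theta)$ are locally Lipschitz on $[0,\infty)$, uniformly in $\theta\in I$. Hence $g'$ is locally Lipschitz on $[0,\infty)$. In turn, the derivatives of the functions $N(\cdot,\theta)$ are then locally Lipschitz, uniformly in $\theta$. It follows that $\lambda(x)=\max_{\theta\in I}[-x^{p-2}N(x^{-2},\theta)]$ is locally the sum of a convex function and a quadratic polynomial.

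As $xu'=2\lambda+pu$, the function $u'$ is locally Lipschitz and has a right-continuous right derivative $u''$ of locally bounded variation. Letting $\ph(x):=x^{2-p}u''(x)$, we have
\begin{equation}\label{eq:lam}
2\lambda'=xu''-(p-1)u'\qquad\text{and}\qquad\dd\ph=2x^{1-p}\,\dd\lambda',
\end{equation}
the latter in the sense of measures. So $\ph$ is locally the sum of a nondecreasing function and a Lipschitz one. In particular, $\ph(x-)\le\ph(x)$, and $\ph$ is nondecreasing on any interval on which $\ph'\ge0$ almost everywhere.

As $x\to\infty$, one has $u'(x)\sim pax^{p-1}$, $\lambda(x)=O(x^{p-2})$ and $\lambda'(x)=O(x^{p-3})$. Hence $\ph(\infty)=p(p-1)a$. The continuous function
\[
\psi(x):=x^{-p}\big(2(p-2)\lambda(x)+(p-1)xu'(x)\big)
\]
has the same limit.

\emph{Step 2: a priori bounds.} Call $x>0$ \emph{good} if, on $[x,\infty)$, $\ph$ is nondecreasing, $u'\ge0$ and $\psi\ge c_a/2$. Every point to the right of a good point is good. Let $x$ be good. By \eqref{eq:trunc} and \eqref{eq:G},
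\[
y^{2-p}\lambda(y)=\max_{\theta\in I}\Big[\int_0^1(1-r)(1+r\theta)^{p-2}\ph\big((1+r\theta)y\big)\,\dd r-\theta^{p-2}\Big],
\]
which is nondecreasing in $y\ge x$. So $y\lambda'(y)\ge(p-2)\lambda(y)$ and, by \eqref{eq:lam}, $\ph\ge\psi\ge c_a/2$ on $[x,\infty)$.

By Lemma~\ref{lem:max} and \eqref{eq:eps}, all the maximizers of $(Gu)(x,\theta x)$ over $\theta>0$ lie in the interior of $I$. Hence, at all good points,
\begin{equation}\label{eq:good}
\lambda(x)=(Tu)(x)\qquad\text{and}\qquad0<u''(x)\le2\lambda(x)\le aL_a^2x^{p-2}.
\end{equation}
We claim that every good $x$ satisfies
\begin{equation}\label{eq:apriori}
x\ge1\qquad\text{and}\qquad\psi(x)\ge c_a.
\end{equation}
The first inequality holds because $x^2u''(x)\ge x^p\psi(x)\ge2(p-2)\lambda(x)\ge(p-2)u''(x)$. For the second, integrate the identity $(u(y)/y^p)'=2\lambda(y)/y^{p+1}$ from $x$ to $\infty$ and use \eqref{eq:good} to get
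\begin{equation}\label{eq:ulow}
u(x)\ge ax^p\big(1-L_a^2/(2x^2)\big).
\end{equation}
If $x\ge L_a$, then $xu'(x)\ge pu(x)\ge pax^p/2$, and so $\psi(x)\ge p(p-1)a/2\ge3a\ge c_a$.

If $x<L_a$, then $L_a$ is good, and by the previous case $\lambda(L_a)\ge u''(L_a)/2\ge aL_a^{p-2}$. By \eqref{eq:lam} and \eqref{eq:good}, $\lambda'(y)\le yu''(y)/2\le y\lambda(y)$ for $y\ge x$. Hence $\lambda(x)\ge aL_a^{p-2}e^{-L_a^2/2}$, and $\psi(x)\ge\lambda(x)/x^p\ge c_a$. This proves \eqref{eq:apriori}.

\emph{Step 3: propagation of monotonicity.} Let $x_*$ be either a good point or $\infty$, so that $\ph_*:=\ph(x_*)>0$. We show that $\ph$ is nondecreasing on $(x_1,\infty)$ for some $x_1<x_*$.

As a function of $(s,\theta)=(x^{-2},\theta)$, the expression $x^{2-p}(Gu)(x,\theta x)$ extends continuously to $[0,\infty)\times I$. At $s=0$ it equals $(Gw)(1,\theta)$, where $w(y):=ay^p$. At $s=x_*^{-2}$, its maximum over $I$ is not attained at an endpoint of $I$: this follows from Step~2 if $x_*<\infty$, and from Lemma~\ref{lem:max} applied to $w$ if $x_*=\infty$. By continuity, the same is true for all $x<x_*$ close enough to $x_*$.

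Take such an $x$ at which $\ph$ is differentiable. Let $\theta$ be a maximizer in \eqref{eq:trunc} and $h:=\theta x$. Since $\theta$ is interior to $I$, the function $J(y):=\lambda(y)-(Gu)(y,h)$ is nonnegative near $x$, and $J(x)=0$. It is locally Lipschitz, with right derivative
\[
J'(y)=\lambda'(y)-h^{-2}\big(u'(y+h)-u'(y)-hu''(y)\big).
\]
The function $J'$ is continuous at $x$, so that $J'(x)=0$. It also has a right derivative at $x$, which must then be nonnegative:
\[
h^2\lambda''(x)\ge u''(x+h)-u''(x)-hu'''(x).
\]
Substituting $\lambda''=x^{p-1}\ph'/2$ and $u'''=x^{p-2}\ph'+(p-2)x^{p-3}\ph$, we obtain
\begin{equation}\label{eq:key}
\Big(h+\frac{xh^2}2\Big)\ph'(x)\ge(1+\theta)^{p-2}\ph\big((1+\theta)x\big)-\big(1+(p-2)\theta\big)\ph(x).
\end{equation}
As $x\uparrow x_*$, one has $\limsup\ph(x)\le\ph_*$ and $\liminf\inf_{\theta\in I}\ph((1+\theta)x)\ge\ph_*$. Since $p>3$, the minimum of $(1+\theta)^{p-2}-1-(p-2)\theta$ over $I$ is positive. So the right-hand side of \eqref{eq:key} is positive for $x$ close to $x_*$. Thus $\ph'>0$ almost everywhere in a left neighborhood of $x_*$, and the assertion follows by Step~1.

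\emph{Step 4: conclusion.} By Step~3 with $x_*=\infty$, all large $x$ are good. By \eqref{eq:apriori}, the continuity of $u'$ and $\psi$, and the right continuity of $\ph$, the good points form an interval $[\xi_a,\infty)$ with $\xi_a\ge1$. If we had $u'(\xi_a)>0$, then Step~3 and \eqref{eq:apriori} would produce good points to the left of $\xi_a$. Hence $u'(\xi_a)=0$.

Since $u''\ge c_a$ on $[\xi_a,\infty)$, $\xi_a$ is the largest critical point of $u$, and $u_a=u(\cdot\vee\xi_a)\in\K$. Also, $pu(\xi_a)=-2\lambda(\xi_a)<0$, whence $\xi_a\le L_a$ by \eqref{eq:ulow}.

On $[\xi_a,\infty)$ we have $Tu_a=\Lambda u_a$, by \eqref{eq:good}. On $[0,\xi_a]$ the function $\Lambda u_a$ is constant, while $Tu_a$ is nondecreasing by \eqref{eq:G}. So $Tu_a\le\Lambda u_a$ everywhere.

By \eqref{eq:good}, equation \eqref{eq:trunc} remains true on $[\xi_a,\infty)$ if $\ee$ is decreased. By uniqueness, $\xi_a$ and $u_a$ therefore do not depend on $\ee$.

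Finally, let $a$ and $b$ range over a compact subinterval of $(0,1)$. Then one $\ee$ serves for all of them, the numbers $c_a$ are bounded below by some $c>0$, and the numbers $L_a$ are bounded above by some $L$. Write $\tilde u_a$ for the function $u$ corresponding to $a$. If $\xi_a\le\xi_b$, then
\[
c(\xi_b-\xi_a)\le\tilde u_a'(\xi_b)=\tilde u_a'(\xi_b)-\tilde u_b'(\xi_b)\le\max_{[1,L]}|\tilde u_a'-\tilde u_b'|.
\]
So, by Step~1, $\xi_a$ is continuous in $a$. Since $U_a(1,t)$ equals $g(t)$ for $t\le\xi_a^{-2}$ and $t^{p/2}\xi_a^pg(\xi_a^{-2})$ otherwise, it is continuous in $(a,t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
By Lemma~\ref{lem:K}, Lemma~\ref{lem:herm} and Proposition~\ref{prop:cone}, all the $u_a$ are admissible, for every $p>2$. So $u_a(z)$ is convex in $z^p$. Also, $(u_a/z^p)'=2\Lambda u_a/z^{p+1}\ge0$ and $u_a(z)\sim az^p$, so that
\begin{equation}\label{eq:ua}
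u_a(z)\le az^p.
\end{equation}
Thus $\Phi_p$ is convex in $z^p$, $0\le\Phi_p(z)\le z^p$ and $\Phi_p(z)\sim z^p$. Such a function is continuous and nondecreasing, and it is strictly increasing where it is positive.
\end{proof}

\subsection{Main propositions on exactness}

Let now $p>2$ be arbitrary. Denote by $\XX_0$ the class of real-valued martingale difference sequences on finite probability spaces with trivial $\mathscr F_0$.

\begin{proposition}\label{prop:near}
Let $a\in(0,1)$ and $t_1>0$ be such that $t_1\xi_a^2\le1$. For $t\in[0,t_1]$ and small $\sigma>0$ there are two-valued zero-mean random variables $X=X_{t,\sigma}$ with $\E X^2=\sigma^2$ such that, as $\sigma\downarrow0$, uniformly in $t$, the negative value of $X$ tends to $0$ and
\[
\E U_a(1+X,t+\sigma^2)-\E|X|^p=U_a(1,t)+o(\sigma^2).
\]
\end{proposition}

\begin{proof}
If $p\le3$, let $X=\pm\sigma$. The claim follows by Taylor's formula, because $(U_a)_t$ and $(U_a)_{xx}$ are continuous, $(U_a)_t+(U_a)_{xx}/2=0$, and $\sigma^p=o(\sigma^2)$.

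If $p>3$, let $\theta\in[\ee,1/\ee]$ be a minimizer in \eqref{eq:ivp} at $s=t$. Let $X$ equal $\theta$ with probability $\sigma^2/(\theta^2+\sigma^2)$ and $-\sigma^2/\theta$ otherwise. The function $U_a$ is $C^1$ on $(0,\infty)\times[0,\infty)$. So, uniformly in $t$,
\[
\E U_a(1+X,t+\sigma^2)-\E|X|^p=U_a(1,t)+\sigma^2\Big[(U_a)_t(1,t)+\big(GU_a(\cdot,t)\big)(1,\theta)\Big]+o(\sigma^2).
\]
Since $U_a(x,t)=x^pg(t/x^2)$ for $x\ge\xi_a\sqrt t$, the expression in brackets equals $(1+2t/\theta)(g'(t)-N(t,\theta))=0$; cf.\ \eqref{eq:equiv}.
\end{proof}

\begin{proposition}\label{prop:slide}
Suppose that $\gamma>0$ and $\alpha\ge0$ are such that
\begin{equation}\label{eq:lin}
\gamma\,\E|S_\X|^p-\alpha\,\E V_\X^{p/2}\le A_\X\qquad\text{for all }\X\in\XX_0.
\end{equation}
Then $\gamma z^p-\alpha\le\Phi_p(z)$ for all $z>0$.
\end{proposition}

\begin{proof}
For $x\in\mathbb R$ and $t\ge0$, introduce the value function
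\[
W(x,t):=\sup_{\X\in\XX_0}\Big(\gamma\,\E|x+S_\X|^p-\alpha\,\E(t+V_\X)^{p/2}-A_\X\Big)\in(-\infty,\infty].
\]
Clearly, $W(x,t)\ge\gamma|x|^p-\alpha t^{p/2}$ and $W(\tau x,\tau^2t)=\tau^pW(x,t)$ for $\tau>0$. If $X$ is a two-valued zero-mean random variable, then
\begin{equation}\label{eq:dp}
W(x,t)\ge\E W(x+X,t+\E X^2)-\E|X|^p,
\end{equation}
as one sees by taking $X$ as the first difference and continuing in a nearly optimal way from each of its two values.

Next,
\begin{equation}\label{eq:W1}
W(1,0)\le1.
\end{equation}
Indeed, take $\X\in\XX_0$ and an independent $\eta$ with $\P(\eta=\pm1)=q/2$ and $\P(\eta=0)=1-q$. Applied to the sequence $(\eta,\eta X_1,\dots,\eta X_n)$, inequality \eqref{eq:lin} gives
\[
q\gamma\,\E|1+S_\X|^p-q\alpha\,\E(q+V_\X)^{p/2}-(1-q)\alpha q^{p/2}\le q(1+A_\X).
\]
Dividing by $q$ and letting $q\downarrow0$, we get \eqref{eq:W1}.

Suppose now that $\gamma z^p-\alpha>\Phi_p(z)$ for some $z>0$. Choose $z_0\in(0,z)$ and $\delta>0$ so that $(\gamma-\delta)z_0^p-\alpha\ge\Phi_p(z)$. Then
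\begin{equation}\label{eq:Wlow}
W(1,t)\ge\gamma-\alpha t^{p/2}\ge\delta+\Phi_p(z)t^{p/2}\qquad\text{for }0\le t\le z_0^{-2}.
\end{equation}
For $a\in(0,1)$, put
\[
\kappa(a):=\inf_{0\le t\le z_0^{-2}}\big(W(1,t)-U_a(1,t)\big).
\]
By \eqref{eq:ua}, \eqref{eq:Wlow} and \eqref{eq:W1},
\begin{equation}\label{eq:kappa}
\delta-a\le\kappa(a)\le1-a.
\end{equation}
Also, $\kappa$ is continuous, because $U_a(1,t)$ is continuous in $(a,t)$.

We claim that $\kappa$ takes no values in $(0,\delta)$. Suppose that $0<\kappa(a)<\delta$, and let $t_1:=(z\vee\xi_a)^{-2}$. For $x\le z\vee\xi_a$ one has $u_a(x)\le\Phi_p(z)$: if $x\le z$, this holds because $\Phi_p$ is nondecreasing, and if $z<x\le\xi_a$, then $u_a(x)<0$. So, by \eqref{eq:Wlow}, $W(1,t)-U_a(1,t)\ge\delta$ for $t\in[t_1,z_0^{-2}]$. Hence $\kappa(a)$ is the infimum of $W(1,t)-U_a(1,t)$ over $t\in[0,t_1]$.

For such $t$, take $X=X_{t,\sigma}$ from Proposition~\ref{prop:near}. Since $z_0\sqrt{t_1}<1$, we have $1+X\ge z_0\sqrt{t+\sigma^2}$ for all small enough $\sigma$, uniformly in $t$. Then, by homogeneity,
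\[
W(1+X,t+\sigma^2)\ge U_a(1+X,t+\sigma^2)+\kappa(a)(1+X)^p.
\]
Also, $\E(1+X)^p\ge(1+\sigma^2)^{p/2}\ge1+\sigma^2$. Now \eqref{eq:dp} and Proposition~\ref{prop:near} yield
\[
W(1,t)-U_a(1,t)\ge\kappa(a)(1+\sigma^2)+o(\sigma^2),
\]
uniformly in $t\in[0,t_1]$. Taking the infimum in $t$, we get $\kappa(a)\sigma^2\le o(\sigma^2)$, which is impossible. The claim is proved.

By \eqref{eq:kappa}, $\kappa(a)>0$ for small $a$. By continuity and the claim, $\kappa\ge\delta$ on all of $(0,1)$. This contradicts the upper bound in \eqref{eq:kappa} for $a$ close to $1$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th}}\label{sub:concl}

By rescaling, assume that $B=1$, and put $z:=\zeta_p(A)$.

Let $\X$ take values in a $(2,D)$-smooth space, with $A_\X\le A$ and $B_\X\le1$. Lemma~\ref{lem:adm}, applied to $\X/D$ and to each of the admissible functions $u_a$, gives $\Phi_p(\|S_\X\|_p/D)\le A$. Hence $\|S_\X\|_p\le Dz$. This proves Theorem~\ref{th:2s} and, with $D=1$, the inequality $\M_{p;A,1}\le z^p$.

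For the reverse inequality, consider
\[
m(r_1,r_2):=\sup\{\E|S_\X|^p\colon\X\in\XX_0,\ A_\X\le r_1,\ \E V_\X^{p/2}\le r_2\},\qquad r_1,r_2>0.
\]
This function is finite, by what has just been proved. It is nondecreasing in each argument and positively homogeneous of degree $1$. It is also concave: to mix two sequences, begin with a zero difference, at which step a coin is tossed to select one of them. So there are $\beta_1,\beta_2\ge0$ such that $m(r_1,r_2)\le\beta_1r_1+\beta_2r_2$ for all $r_1,r_2>0$, with equality at $(A,1)$.

Suppose that $m(A,1)<z^p$. Choose $\beta>\beta_1$ such that $\beta A+\beta_2<z^p$. Then \eqref{eq:lin} holds with $\gamma=1/\beta$ and $\alpha=\beta_2/\beta$, whereas $\gamma z^p-\alpha>A=\Phi_p(z)$. This contradicts Proposition~\ref{prop:slide}. Therefore $m(A,1)\ge z^p$. Since $\mathbb R$ embeds isometrically into $\mathfrak X$, the proof is complete. \qed

\section{Other proofs}\label{sec:other}

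\begin{proof}[Proof of Corollary~\ref{cor:expl}]
For $2<p\le3$, definition \eqref{eq:Phi} gives $\Phi_p=0\vee H_p$. This proves the first assertion and \eqref{eq:p3}.

Let $p=4$, $k:=6+4a/(1-a)$ and $u(x):=a(x^4-kx^2+k/2)$. Then
\[
(Gu)(x,h)=a(6x^2-k)+4axh-(1-a)h^2.
\]
The maximum in $h$ is attained at $h=2ax/(1-a)$ and equals $ak(x^2-1)=(\Lambda u)(x)$. So $u$ satisfies \eqref{eq:trunc} for all small $\ee$. By uniqueness, $\xi_a=\sqrt{k/2}$ and $u_a=u(\cdot\vee\xi_a)$. Since $u<0$ on $[1,\xi_a]$, for $z\ge1$ we get
\[
\Phi_4(z)=0\vee\sup_{0<a<1}\Big(a(z^2-1)^2-\frac a{1-a}(4z^2-2)\Big)
=\Big(0\vee\big(z^2-1-\sqrt{4z^2-2}\,\big)\Big)^2.
\]
Solving the equation $\Phi_4(z)=r$, one finds
\begin{equation}\label{eq:zeta4}
\zeta_4(r)^2=3+\sqrt r+\sqrt{6+4\sqrt r},
\end{equation}
and \eqref{eq:p4} follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
The formulas for $C_p$ and $K_p$ are immediate from Theorem~\ref{th}. The values of $C_3$ and $C_4$ come from the equation $z^3-3z=1$ and from \eqref{eq:zeta4}.

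Let $2<p\le3$. By \eqref{eq:U3} and \eqref{eq:H0}, $H_p$ is strictly convex on $[0,\infty)$, $z_p$ is its only positive zero, and $H_p'(z_p)>0$. So $\zeta_p(0+)=z_p$. Also, $H_p''(z)\ge p(p-1)(z-z_p)^{p-2}$ for $z\ge z_p$, whence $H_p(z)\ge(z-z_p)^p$ there. Thus
\[
\zeta_p(r)\le z_p+r^{1/p}.
\]
For $p=4$, this inequality and the relation $\zeta_4(0+)=z_4=(3+\sqrt6)^{1/2}$ follow from \eqref{eq:zeta4}, because $\sqrt{6+4\sqrt r}\le\sqrt6+2r^{1/4}$. This proves \eqref{eq:davis}.

The two coefficients are optimal because $\zeta_p(0+)=z_p$ and $\zeta_p(r)\sim r^{1/p}$ as $r\to\infty$. Finally, normalized sums of many independent random signs show that $\zeta_p(0+)\ge1$. Hence $K_p=z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Since $K_p\le C_p$, it is enough to bound $C_p$ from above and $K_p$ from below.

For $b>1$, put $m:=e^{p/(b-1)}$, $y:=(p-2)m/b$, $w(x):=0\vee(x-y)$ and
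\[
u(x):=b^{-p}\big(w(x)^p-mb^{p-2}\big).
\]
Then $u\in\K$. Writing $w=w(x)$, we have $(Ru)(x,h)\le b^{-p}((w+h)^p-w^p-pw^{p-1}h)$. If $w+h\le bh$, this gives $(Gu)(x,h)\le0$. Otherwise $h<w/(b-1)$, and
\[
(Gu)(x,h)\le b^{-p}\tbinom p2(w+h)^{p-2}\le b^{-p}\tbinom p2\,mw^{p-2}.
\]
So, by the weighted arithmetic--geometric mean inequality,
\[
(Tu)(x)\le\frac{pm}{2b^p}\,(p-1)w^{p-2}\le\frac{pm}{2b^p}\Big(\frac{(p-2)w^{p-1}}b+b^{p-2}\Big)=(\Lambda u)(x).
\]
By Lemmas~\ref{lem:K} and~\ref{lem:adm}, $u(\|S_\X\|_p)\le1$ whenever $A_\X\le1$ and $B_\X\le1$. Therefore
\[
C_p\le pm/b+b\,(1+m/b^2)^{1/p}.
\]
Fix $\tau\in(0,1)$ and take $b=1+p/(\tau\ln p)$, so that $m=p^\tau$. Then $C_p\le(1+o(1))\,p/(\tau\ln p)$. Letting $\tau\uparrow1$, we get the upper bound.

For the lower bound, put $z:=p/\ln p$ and $\rho:=1+1/z$, so that $\rho^p\sim p$. Let $\eta_1,\eta_2,\dots$ be independent, each equal to $1$ with probability $q:=2/(p+2)$ and to $-2/p$ otherwise. Then $\E\eta_i=0$ and $\E\eta_i^2=2/p$. Let
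\[
\nu:=n\wedge\min\{i\colon\eta_i\ne1\},\qquad X_i:=\rho^{i-1}\eta_i\,\mathrm I\{i\le\nu\}\quad(1\le i\le n).
\]
Take $p$ so large that $\rho^p\ge2$ and $q\rho^p>1$. Summing geometric progressions, we find
\[
S_\X\ge(z-2/p)\rho^{\nu-1}-z,\qquad
V_\X\le\frac{2}{p}\,\frac{\rho^{2\nu}}{\rho^2-1}\le\frac{\rho^{2\nu}}{\ln p},\qquad
\sum_1^n|X_i|^p\le\rho^{p\nu}.
\]
Moreover, $\E\rho^{p\nu}\ge q^{n-1}\rho^{pn}\to\infty$ as $n\to\infty$. Dividing the first inequality in \eqref{eq:BR} by $\|\rho^\nu\|_p$ and letting $n\to\infty$, we conclude that
\[
K_p\ge\frac{z-2/p}{\rho\,\big(1+(\ln p)^{-1/2}\big)}\sim\frac p{\ln p}.\qedhere
\]
\end{proof}

\end{document}
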